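\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\erf}{\mathrm{erf}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dynamical Critical Exponents of the Batch Minority Game with Decision Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyse the batch minority game at and near its phase transition $\alpha_c$, where the known stationary solution of the generating functional equations breaks down. We prove that for $N\to\infty$ the norm $R(t)$ of the accumulated market bid follows asymptotically a closed equation $dR/dt=\eps+v(R)$, with $\eps\propto\alpha-\alpha_c$ and with an explicit function $v$. At $\alpha_c$ this gives (i) $R\sim t^{1/3}$ for strong additive noise or a strongly biased start, (ii) $R\sim t^{1/(1+\nu)}$ for additive noise strengths with a power-law tail of index $\nu<2$, and (iii) $R\sim t^{2/5}$ for strong multiplicative noise and an unbiased start. We also obtain the divergence of the relaxation time, and the law by which anomalous response sets in below $\alpha_c$, all with exact amplitudes. Additive noise, which does not move $\alpha_c$, can thus change the critical exponents. For $\nu<1$ the growth law holds for a fixed noise distribution and $t\to\infty$. In the other cases it is proved in explicit time windows, which widen without bound with the strength of the noise or of the bias. Neither ergodicity, time-translation invariance nor replica symmetry is assumed.
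\end{abstract}

\maketitle

\section{Introduction}

The Minority Game (MG) \cite{CZ} describes $N$ agents who use fixed random strategies to turn public information into trading decisions, and who gain when they are in the minority. Its control parameter is the number $\alpha$ of information values per agent. Above a critical value $\alpha_c$ the market is predictable and forgets its initial state. Below $\alpha_c$ it is unpredictable and non-ergodic. The transition was first located by minimising the predictability with the replica method \cite{CMZ}, and then from the generating functional theory of the batch version of the game \cite{HC}.

Coolen, Heimel and Sherrington \cite{CHS} extended the latter theory to agents with individual levels of decision noise, an ingredient introduced in \cite{CGGS}. They obtained the first time steps, the value of $\alpha_c$, and the persistent order parameters for $\alpha>\alpha_c$. Multiplicative noise was found to shift $\alpha_c$, whereas additive noise dropped out of all persistent quantities. Their long-time results assume time-translation invariance and a finite integrated response, so they stop short of the transition.

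Related and later work has dealt with the on-line game \cite{CH}, with stationary states below $\alpha_c$ for slow learning \cite{MC}, and with spherical versions of the model \cite{GCS}; see also the book \cite{Book}. To our knowledge, the critical dynamics of the game in \cite{CHS} has not been solved. It was not known how fast the predictability decays at $\alpha_c$, how the relaxation time diverges, or whether these laws depend on the noise.

Here we answer these questions for three families of noise distributions and initial conditions. We compare the game with the equilibrium states of an auxiliary convex problem. Near $\alpha_c$ these states lie on a single ray, and convexity forces the game to move along that ray with a speed that can be read off from statics. The result, with its precise range of validity, is the theorem of Section \ref{sec:dyn}.

Several ingredients have precedents. A convex potential, restricted to the space of accessible scores, appears in the stationary theory of Marsili and Challet \cite{MC}. Our auxiliary problem is of the type solved by Shcherbina and Tirozzi \cite{ST,Tal,BCPS}. Comparing gradient descent with quadratically regularised minimisers is familiar in learning theory \cite{JDST}. An isolated slow mode has been found near the satisfiability threshold of the perceptron \cite{HI}, and slow dynamics has been studied near the separability threshold of logistic regression \cite{BLB}.

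\section{Model Definitions}

There are $N$ agents and $p=\alpha N$ information values. Agent $i$ holds two strategies $\bm R_{i1},\bm R_{i2}$, drawn independently and uniformly from $\{-1,1\}^p$. With $\bm\xi_i=(\bm R_{i1}-\bm R_{i2})/2$ and $\bm\Omega=N^{-1/2}\sum_i(\bm R_{i1}+\bm R_{i2})/2$, the batch game of \cite{CHS} is
\begin{equation}
\bm A(t)=\bm\Omega+N^{-1/2}\sum_i\bm\xi_is_i(t),\qquad
q_i(t+1)=q_i(t)-2N^{-1/2}\bm\xi_i\cdot\bm A(t).
\label{game}
\end{equation}
We allow both types of decision noise at once:
\begin{equation}
s_i(t)=\sigma_i(t)\,\sgn[q_i(t)+T_i\zeta_i(t)].
\end{equation}
The $\zeta_i(t)$ have a symmetric density $P$ of unit variance, and the signs $\sigma_i(t)=\pm1$ have averages $\lambda_i\in[0,1]$. All these variables are independent, and ties are decided by a fair coin. Purely additive noise has $\lambda_i=1$, and purely multiplicative noise has $T_i=0$.

The types $(\lambda_i,T_i,q_i(0))$ are independent of the strategies and have a limiting distribution. An overline denotes an average over this distribution. The symbol $\av{\ldots}$ denotes an average over types and over a standard Gaussian variable $z$, whose density is $\varphi$. Averages over the dynamical noise, for given strategies, are written as $\E$.

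We study the following cases. The scale $S\geq1$ may be fixed or large.
\begin{itemize}
\item[(A)] \emph{Finite variance.} Here $(T,q(0))=S(\theta,\theta_0)$, and $(\lambda,\theta,\theta_0)$ has a fixed distribution with finite second moments. A non-zero fraction of the agents has both $\lambda>0$ and $(\theta,\theta_0)\neq(0,0)$. This includes the deterministic game with a biased start.
\item[(B)] \emph{Broadly distributed additive noise.} Here $\lambda=1$, $q(0)=0$ and $T=S\theta$. The distribution of $\theta$ is fixed, with $x^\nu\,{\rm Prob}(\theta>x)\to1$ as $x\to\infty$, where $0<\nu<2$.
\item[(C)] \emph{Strong multiplicative noise.} Here $T=q(0)=0$ and $S=1$. The ratio $\lambda/\lambda_0$ has a fixed distribution with compact support in $(0,\infty)$, and $\lambda_0\to0$.
\end{itemize}

For vectors in $\mathbb R^p$ we write $(\bm u,\bm u')=p^{-1}\bm u\cdot\bm u'$ and $\|\bm u\|^2=(\bm u,\bm u)$. Let $X$ be the $N\times p$ matrix with rows $\bm X_i=\sqrt{2/N}\,\bm\xi_i$, and let $\bm b=\sqrt2\,\bm\Omega$. For $N\to\infty$ the operator norm of $X$ tends to $1+\sqrt\alpha$, and $\|\bm b\|\to1$. In terms of the accumulated bid $\bm y(t)=-\sqrt2\sum_{t'<t}\bm A(t')$, the process (\ref{game}) reads
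\begin{equation}
q_i(t)=q_i(0)+\bm X_i\cdot\bm y(t),\qquad
\bm y(t+1)=\bm y(t)-\bm b-X^T\bm s(t),\qquad \bm y(0)=\bm0.
\label{ydyn}
\end{equation}
Our observables are
\begin{equation}
R(t)=\|\bm y(t)\|,\qquad \chi(t)=-(\bm b,\bm y(t)).
\end{equation}
The first sets the scale of the score changes. It also gives the predictability measured over the first $t$ rounds,
\begin{equation}
H(t)=\Big\|\frac1t\sum_{t'<t}\bm A(t')\Big\|^2=\frac{R^2(t)}{2t^2},
\end{equation}
which is the two-time average of the volatility matrix of \cite{CHS}.

The stationary solution of \cite{CHS} gives the persistent correlation $c$, the fraction $\phi$ of frozen agents and the integrated response $k$ in terms of one number $\kappa_0>0$:
\begin{equation}
\kappa_0^2+\av{\min(z^2,\kappa_0^2\lambda^2)}=\alpha,\qquad
1+c=\frac{\alpha}{\kappa_0^2},\qquad
1-\phi=\overline{\erf(\kappa_0\lambda/\sqrt2)},\qquad
k=\frac{1-\phi}{\alpha-1+\phi}.
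\label{old}
\end{equation}
We use (\ref{old}) only as a set of definitions, on both sides of the point $\alpha_c$ where $k$ diverges. We put
\begin{equation}
\eps=\frac{\sqrt{1+c}}{1+k}=\frac{\alpha-1+\phi}{\kappa_0\sqrt\alpha},\qquad
\beta=\frac{\kappa_0}{\sqrt\alpha},\qquad
\vartheta=\av{\lambda^2\,1_{|z|>\kappa_0\lambda}}.
\label{epsdef}
\end{equation}

In the language of \cite{CHS}, $\chi(t)$ is the sum of the kernel $(1+G)^{-1}_{t't''}$ over $t',t''<t$, where $G$ is the response function. The ergodic solution thus has $R\simeq\eps t$ and $\chi\simeq t/(1+k)$. Saturation of $\chi(t)$ signals anomalous response, and the inverse of its long-time average is an order parameter for the non-ergodic phase. This interpretation plays no role in the proofs.

\section{Comparison with Reference States}

The conditional average of $s_i(t)$ is a subgradient, at $x=\bm X_i\cdot\bm y(t)$, of the convex function
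\begin{equation}
f_i(x)=\lambda_i\int\!d\zeta\,P(\zeta)\,|x+q_i(0)+T_i\zeta|,\qquad |f_i'|\leq\lambda_i.
\end{equation}
For $\gamma>0$ and $h>0$ we define
\begin{equation}
U(\bm y)=\sum_if_i(\bm X_i\cdot\bm y)+h\,\bm b\cdot\bm y+\tfrac12\gamma\,\bm y\cdot\bm y.
\label{U}
\end{equation}
The game is a stochastic gradient descent on the function (\ref{U}) with $h=1$ and $\gamma=0$.

In cases A and B our reference state $\bm Z$ is the minimiser of $U$. It obeys
\begin{equation}
X^T\bm m^Z+h\bm b+\gamma\bm Z=\bm0,\qquad m_i^Z\in\partial f_i(\bm X_i\cdot\bm Z).
\label{opt}
\end{equation}
We expand $\|\bm y(t+1)-\bm Z\|^2$ with (\ref{ydyn}), average over the last decisions, and use (\ref{opt}). The term containing the $f_i$ is non-positive, because subgradients are monotone. The squared step $\|\bm b+X^T\bm s\|^2$ is bounded for $\alpha$ near $\alpha_c$. Hence
\begin{equation}
\E\|\bm y(t_2)-\bm Z\|^2-\E\|\bm y(t_1)-\bm Z\|^2\leq
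2\!\!\sum_{t_1\leq t'<t_2}\!\!\E\big(\bm y(t')-\bm Z,\ \gamma\bm Z+(h-1)\bm b\big)+C\delta\,(t_2-t_1),
\label{basic}
\end{equation}
with $\delta=1$. Throughout, $C$ denotes constants that do not depend on $N$, $S$, $\lambda_0$ or time.

In case C the noise drives the critical motion, so it has to be included in the reference state. We take for $\bm Z$ a stationary Langevin process with distribution $\propto e^{-U/\Theta}$, where $\Theta=\frac12(1+2\sqrt\alpha)^2$. Let $r$ be the norm of its mean. Appendix \ref{app:coupling} couples this process to the game, up to any final time $t$ such that
\begin{equation}
r\geq\lambda_0^{-4}/C,\qquad \log t\leq C\lambda_0\sqrt r.
\label{cond}
\end{equation}
Inequality (\ref{basic}) then holds with $\delta=\lambda_0\log t$. The sum becomes an integral, and $\bm y$ is replaced by an interpolation at root mean square distance $O(\log t)$.

\section{The Static Equations}

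Let $\bra\ldots\ket$ denote the average with weight $e^{-U/\Theta}$, for any $\Theta>0$, and put
\[
r=\|\bra\bm y\ket\|,\qquad \Delta=\bra\|\bm y-\bra\bm y\ket\|^2\ket,\qquad \chi=\Delta/\Theta,\qquad L=\alpha\chi.
\]
Appendix \ref{app:cavity} shows that for $N\to\infty$ the field $x=\bm X_i\cdot\bm y$ of an agent has the weight
\begin{equation}
\exp\Big\{-\frac1\Theta\Big[f(x)+\frac{(x-a)^2}{2L}\Big]\Big\},\qquad a=\sqrt\alpha\,r z.
\label{single}
\end{equation}
If $m$ is the average of $f'(x)$ with this weight, then every limit point of $(r,\chi)$ obeys
\begin{equation}
\chi\big[\gamma+\av{\partial m/\partial a}\big]=1,\qquad
r^2=\chi^2\big[h^2+\av{m^2}\big],\qquad
(\bm b,\bra\bm y\ket)=-h\chi.
\label{RS}
\end{equation}
We will not need uniqueness, since our estimates apply to all solutions. The minimiser of $U$ lies within a distance $\sqrt{\Theta/\gamma}$ of $\bra\bm y\ket$, so it is described by the limit $\Theta\to0$.

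We now rewrite (\ref{RS}) so as to isolate the distance from the transition. Let $\kappa=\sqrt\alpha\,\chi/r$, so that $L=\kappa\sqrt\alpha\,r$ and $a=Lz/\kappa$. After an integration by parts over $z$, the first two equations become
\[
\sqrt\alpha\,\gamma r=\alpha/\kappa-\av{zm},\qquad h^2+\av{m^2}=\alpha/\kappa^2.
\]
Let $m_0$ be $z/\kappa$ truncated to the interval $[-\lambda,\lambda]$. Combining the two equations gives the exact identities
\begin{equation}
2\sqrt\alpha\,\gamma r=F(\kappa)+D,\qquad F'(\kappa)=D_1,
\label{exact}
\end{equation}
in which
\begin{align}
F(\kappa)&=\kappa h^2+\alpha/\kappa+\av{\kappa m_0^2-2zm_0},\qquad D_1=\av{m_0^2-m^2},\\
D&=\av{\kappa(m^2-m_0^2)-2z(m-m_0)}
=\av{\kappa(m-m_0)^2+2(|z|-\kappa\lambda)_+(\lambda-m\,\sgn z)}.
\label{D}
\end{align}
It follows that $D\geq0$ and, by the Cauchy--Schwarz inequality,
\begin{equation}
\kappa D_1^2\leq4\,\overline{\lambda^2}\,D.
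\label{CS}
\end{equation}

The function $\kappa^2F'(\kappa)=\kappa^2h^2+\av{\min(z^2,\kappa^2\lambda^2)}-\alpha$ is increasing, with derivative $2\kappa[h^2+\av{\lambda^21_{|z|>\kappa\lambda}}]$. Thus $F$ has a single minimum, whose value we call $2\sqrt\alpha\,\eps_h$. For $h=1$ the minimum lies at $\kappa_0$, where $\av{zm_0}=(1-\phi)/\kappa_0$, so $\eps_1$ is the $\eps$ of (\ref{epsdef}). The derivatives of $\min F$ with respect to $\alpha$ and $h$ are $1/\kappa$ and $2\kappa h$. Hence $\eps$ has a single zero $\alpha_c$, and
\begin{equation}
\eps\simeq\frac{\alpha-\alpha_c}{2\kappa_0\sqrt{\alpha_c}}\quad(\alpha/\alpha_c\to1),\qquad
\eps_h-\eps\simeq\beta(h-1)\quad(h\to1).
\label{epsh}
\end{equation}
Here $\simeq$ means that the ratio tends to one. If $h\to1$ and $D_1\to0$, then $\kappa\simeq\kappa_0$ and $F''\simeq2(1+\vartheta)/\kappa$. Expansion of $F$ about its minimum turns (\ref{exact}) into
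\begin{equation}
\gamma r-\eps_h\simeq\frac1{2\sqrt\alpha}\Big[D+\frac{\kappa D_1^2}{4(1+\vartheta)}\Big].
\label{master}
\end{equation}

\section{Reference States for $\alpha\approx\alpha_c$}

Let $\eps\to0$, $h\to1$ and $\gamma S\to0$. We show below that $D/\sqrt\alpha$ stays bounded away from zero whenever $r/S$ stays bounded. That would contradict $\gamma r\geq\eps_h+D/(2\sqrt\alpha)$, which follows from (\ref{exact}). Hence $r/S\to\infty$. We then evaluate (\ref{master}), and find in each case
\begin{equation}
\gamma r-\eps_h\simeq v(r),\qquad \chi\simeq\beta r,
\label{static}
\end{equation}
with a strictly decreasing function $v$.

\subsection{Additive Noise or Initial Bias with Finite Variance}

For $\Theta\to0$ the weight (\ref{single}) concentrates at the solution of $x+Lm=a$, $m\in\partial f(x)$. Define the quantile function $\zeta(m)$ by $2\int_0^{\zeta(m)}d\zeta\,P(\zeta)=m$. The inverse of $f'$ is $Sx_m$, with
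\[
x_m=\theta\,\zeta(m/\lambda)-\theta_0,\qquad |m|<\lambda.
\]
The functions $m(z)$ and $m_0(z)$ therefore have the inverses $z=\kappa m+\kappa Sx_m/L$ and $z=\kappa m$. We write $\kappa m^2-2zm$ and $m^2$ as integrals of their derivatives with respect to $m$, and integrate over the region between the two curves. Since $\kappa/L=1/(\sqrt\alpha\,r)$, this gives
\begin{equation}
D=2\,\overline{\int_{-\lambda}^\lambda\!dm\int_0^{Sx_m/(\sqrt\alpha r)}\!\!dw\;w\,\varphi(\kappa m+w)},\qquad
D_1=2\,\overline{\int_{-\lambda}^\lambda\!dm\;m\int_0^{Sx_m/(\sqrt\alpha r)}\!\!dw\;\varphi(\kappa m+w)}.
\label{DD}
\end{equation}
This $D$ is positive and increases with $S/r$, while $\alpha/(h^2+1)\leq\kappa^2\leq\alpha/h^2$. So $D$ is bounded below when $r/S$ is bounded. The same holds if $r$ vanishes together with $\Theta$. In that case $m$ becomes independent of $z$ for all agents with $(\theta,\theta_0)\neq(0,0)$, and the bound follows from (\ref{D}).

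For $r/S\to\infty$ we may apply dominated convergence in (\ref{DD}), because $\int dm\,x_m^2=2\lambda(\theta^2+\theta_0^2)$ has a finite average. With
\[
I_1=\overline{\int_{-\lambda}^\lambda\!dm\;m\,x_m\,\varphi(\kappa_0m)},\qquad
I_2=\overline{\int_{-\lambda}^\lambda\!dm\;x_m^2\,\varphi(\kappa_0m)},
\]
we find $D\simeq S^2I_2/(\alpha r^2)$ and $D_1=2S[I_1+o(1)]/(\sqrt\alpha\,r)$. Equation (\ref{master}) now yields (\ref{static}), with
\begin{equation}
v(r)=\frac{BS^2}{r^2},\qquad
B=\frac1{2\alpha_c^{3/2}}\Big[I_2+\frac{\kappa_0I_1^2}{1+\vartheta}\Big].
\label{vA}
\end{equation}
The constants here and in the next subsection are evaluated at $\alpha_c$.

\subsection{Broadly Distributed Additive Noise}

Equations (\ref{DD}) and the lower bound on $D$ remain valid. Averaging first over $\theta$ gives
\[
D=4\int_0^1\!dm\int_0^\infty\!dw\;w\,\varphi(\kappa m+w)\;{\rm Prob}\Big(\theta>\frac{\sqrt\alpha\,rw}{S\zeta(m)}\Big).
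\]
The bound ${\rm Prob}(\theta>x)\leq Cx^{-\nu}$ holds for all $x>0$ and justifies taking the limit under the integrals. Moreover $D_1=O((S/r)^{\nu'})$ for every $\nu'<\min(1,\nu)$. As we may choose $\nu'>\nu/2$, the term $D_1^2$ in (\ref{master}) is negligible. Thus (\ref{static}) holds with
\begin{equation}
v(r)=\frac{BS^\nu}{r^\nu},\qquad
B=\frac{2}{\alpha_c^{(1+\nu)/2}}\int_0^1\!dm\;\zeta(m)^\nu\int_0^\infty\!dw\;w^{1-\nu}\varphi(\kappa_0m+w).
\label{vB}
\end{equation}

\subsection{Strong Multiplicative Noise}

Now $m$ and $m_0$ are $O(\lambda_0)$. Hence $D_1\to0$, $\kappa\simeq\sqrt\alpha$, $\beta\to1$ and $\chi\simeq r$. By (\ref{old}) and (\ref{epsdef}), the condition $\eps\to0$ means $\alpha\simeq2\overline\lambda^{\,2}/\pi$. In particular $\Theta\to\frac12$ and $\Delta\simeq r/2$. By (\ref{CS}), only $D$ matters in (\ref{master}).

We substitute $x=\sqrt{\alpha\Delta}\,w$ in (\ref{single}). The weight becomes $\exp[-g|w|-\frac12(w-u)^2]$, with
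\[
u=\frac{rz}{\sqrt\Delta},\qquad g=\frac{\lambda\sqrt{\alpha\Delta}}{\Theta}=\frac{\kappa\lambda r}{\sqrt\Delta}\simeq\lambda\sqrt{2\alpha r}.
\]
In terms of ${\cal R}(x)=\int_0^\infty dw\,e^{-xw-w^2/2}$, the averages of $\sgn\,w$ and of $w$ are
\begin{equation}
\frac m\lambda=\frac{{\cal R}(g-u)-{\cal R}(g+u)}{{\cal R}(g-u)+{\cal R}(g+u)},\qquad
w_g(u)=u-g\,\frac m\lambda.
\label{wg}
\end{equation}
If $r$ is bounded, then so are $g$ and $u/z$, and $|m|/\lambda$ stays away from one for $|z|\leq2$. The last term of (\ref{D}) then gives $D\geq\lambda_0/C$, which is the required lower bound.

The first expression in (\ref{D}) equals $\kappa L^{-2}\av{(a-Lm)^2-(a-Lm_0)^2}$, that is,
\begin{equation}
D=\frac{2\kappa\alpha\Delta^{3/2}}{L^2r}\;
\overline{\int_0^\infty\!du\;\varphi\Big(\frac{u\sqrt\Delta}{r}\Big)\big[w_g^2(u)-(u-g)_+^2\big]}.
\label{DC}
\end{equation}
For $u>0$ we have $(u-g)_+\leq w_g(u)\leq\psi(u-g)$, where $\psi(x)=x+1/{\cal R}(-x)$; the upper bound is the mean conditioned on $w>0$. The function $\psi(x)$ is $O(1/|x|)$ for $x\to-\infty$, and $\psi(x)-x$ has a Gaussian tail for $x\to\infty$. For $g\leq1$, Eq.~(\ref{wg}) bounds the square bracket in (\ref{DC}) by $Cg(1+u)e^{-(u-1)_+^2/2}$.

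These bounds allow us to apply dominated convergence to
\begin{equation}
J(g)=\int_0^\infty\!du\,\big[w_g^2(u)-(u-g)_+^2\big].
\end{equation}
For $g\to0$ one has $m/\lambda\to\erf(u/\sqrt2)$, and for $g\to\infty$ one has $w_g(g+x)\to\psi(x)$. Therefore
\begin{equation}
J(g)\simeq g\quad(g\to0),\qquad
J(g)\to J_\infty=\int_{-\infty}^\infty\!dx\,[\psi^2(x)-x_+^2]\in(0,\infty)\quad(g\to\infty).
\label{Jlim}
\end{equation}
The same bounds show that the integral in (\ref{DC}) is carried by $u=O(1+g)$. Since $(1+g)\sqrt\Delta/r\to0$, we may replace $\varphi$ by $\varphi(0)$. We arrive at (\ref{static}) with
\begin{equation}
v(r)=\frac{\overline{J(\lambda\sqrt{2\alpha r})}}{4\sqrt\pi\,\alpha\,r^{3/2}}.
\label{vC}
\end{equation}

It remains to check that this function decreases. The quantity $x{\cal R}'(x)/{\cal R}(x)$ is non-negative for $x\leq0$. For $x>0$ it is minus the mean of $w>0$ with weight $e^{-w-w^2/2x^2}$, so it is negative and decreasing. By (\ref{wg}), $m/\lambda$ thus increases with $g$ at fixed $u/g>0$, and $w_g/g$ decreases. Rescaling $u$ by $g$ shows that $J(g)/g^3$ is strictly decreasing, and hence so is $v$.

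\section{Dynamics for $\alpha\approx\alpha_c$}
\label{sec:dyn}

With $v$ given by (\ref{vA}), (\ref{vB}) or (\ref{vC}), let $R_0(t)$ be the solution of
\begin{equation}
\frac{dR_0}{dt}=\eps+v(R_0),\qquad R_0(0)=0.
\label{ODE}
\end{equation}
For $\eps\neq0$, define $R_*$ by $v(R_*)=|\eps|$, and put $t_*=R_*/|\eps|$. Recall that $\delta=1$ in cases A and B, and $\delta=\lambda_0\log t$ in case C.

\medskip\noindent
\textbf{Theorem.} \emph{Consider, in case A, B or C, any sequence of parameters and times $t$ with $\eps\to0$ and $R_0(t)/S\to\infty$. In case C let also $\lambda_0^4R_0(t)$ be bounded away from zero. The following limits hold in probability, with $N\to\infty$ taken first.}

\emph{(i) If $\delta t/R_0^2(t)\to0$, then}
\begin{equation}
\frac{R(t)}{R_0(t)}\to1,\qquad \frac{\chi(t)}{\beta R_0(t)}\to1.
\end{equation}

\emph{(ii) If $\eps<0$, $t/t_*\to\infty$ and $\delta t_*/R_*^2\to0$, then}
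\begin{equation}
\frac1{\beta R_*}\;\frac1t\sum_{t'<t}\E\chi(t')\to1.
\end{equation}

\medskip
In cases A and B, part (ii) puts no upper limit on $t$. It therefore describes the true long-time state of the non-ergodic phase. In the proof, $o(1)$ refers to the limit taken in the theorem. It suffices to show that every subsequence has a further subsequence along which the claims hold.

\subsection{Choice of Scales}

We measure lengths in units of $\ell=R_0(t)$ and times in units of $t_0=\min(t,\ell/|\eps|)$, and put
\[
V(\rho)=\frac{t_0}{\ell}\,[\eps+v(\ell\rho)].
\]
The function $R_0$ is increasing and concave, so $0\leq V(1)\leq t_0/t\leq1$. Also $|\eps|t_0/\ell\leq1$. If the last inequality is strict, then $t_0=t$. In that case $V(\frac12)\geq\frac12$, because $R_0$ passes from $\ell/2$ to $\ell$ within time $t$. In either case $\ell/t_0\to0$.

Along a subsequence, $V$ converges locally uniformly on $(0,\infty)$, and from now on $V$ denotes the limit. It is either a positive constant, or smooth and strictly decreasing with $V(0+)=\infty$. In case C this uses (\ref{Jlim}) and the monotonicity of $J(g)/g^3$. Moreover $R_0(\tau t_0)/\ell$ converges to the solution $\rho(\tau)$ of $\dot\rho=V(\rho)$, $\rho(0)=0$.

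We use reference states with
\begin{equation}
\gamma=\frac M{t_0},\qquad h=1+\frac{K\ell}{\beta t_0}.
\label{MK}
\end{equation}
Suppose that $M\rho=V(\rho)+K$ has a root $\rho>0$. Then (\ref{epsh}), (\ref{static}) and the monotonicity of $v$ give
\begin{equation}
\|\bm Z\|/\ell\to\rho,\qquad (\bm b,\bm Z)/\ell\to-\beta\rho.
\label{Zrho}
\end{equation}
If $V$ is strictly decreasing, this also holds when $M$ tends to zero, however fast.

In case C the fluctuations of $\bm Z$ are $O(\sqrt\ell)$, and hence negligible. Conditions (\ref{cond}) are met as well. In part (i) we have $\log t=O(\log\ell)=O(\ell^{1/4})$ and $\ell^{1/4}\leq C\lambda_0\sqrt\ell$. In part (ii) we have $\lambda_0\log t\ll R_*v(R_*)\leq C$. The interpolation error $O(\log t)$ is thus also negligible on the scale $\ell$.

\subsection{Alignment of the Reference States}

For $V(\rho)>0$, let $\bm Z_\rho$ be the state with $K=0$ and $M=V(\rho)/\rho$. We claim that there is a vector $\bm u$, independent of $\rho$, with $\|\bm u\|\to1$, $(\bm b,\bm u)=-\beta+o(1)$ and
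\begin{equation}
\|\bm Z_\rho/\ell-\rho\bm u\|\to0.
\label{ray}
\end{equation}
In case C we have $\beta\to1$, so (\ref{Zrho}) gives this with $\bm u=-\bm b$.

In cases A and B, take a second state $\bm Z'$, with parameters $M'$ and $K'=M'-V(1)$. Its scaled norm tends to one. Subtracting the two conditions (\ref{opt}) and using monotonicity gives
\[
\big(\bm Z_\rho-\bm Z',\ \gamma\bm Z_\rho-\gamma'\bm Z'-(h'-1)\bm b\big)\leq0.
\]
With $Q=(\bm Z_\rho,\bm Z')/\ell^2$ and (\ref{Zrho}), this reads $M(\rho^2-Q)-M'(Q-1)+K'(\rho-1)\leq o(1)$. Equivalently,
\[
\rho-Q\leq\frac{(\rho-1)[V(1)-V(\rho)]}{M+M'}+o(1).
\]
Now $\|\bm Z_\rho-\rho\bm Z'\|^2/\ell^2=2\rho(\rho-Q)+o(1)$. We obtain (\ref{ray}) by putting $\bm u=\bm Z'/\ell$ and letting $M'\to\infty$ sufficiently slowly. The argument also covers a zero $\rho$ of $V$, with $M\to0$.

\subsection{Motion along the Ray}

Put $\bm Y(\tau)=\bm y(\lfloor\tau t_0\rfloor)/\ell$, and define
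\[
\Phi(\tau,\rho)=\E\|\bm Y(\tau)-\rho\bm u\|^2,\qquad Y_u(\tau)=\E(\bm u,\bm Y(\tau)).
\]
We normalise $\bm u$ so that $\|\bm u\|=1$. Under the hypothesis of (i), the last term of (\ref{basic}) is $o(\ell^2)$ on bounded intervals of $\tau$. Applying the Cauchy--Schwarz inequality in (\ref{basic}), integrating, and using (\ref{ray}), we find for $\tau_1<\tau_2$ that
\begin{equation}
\Phi^{1/2}(\tau_2,\rho)\leq\Phi^{1/2}(\tau_1,\rho)+V(\rho)(\tau_2-\tau_1)+o(1).
\label{crude}
\end{equation}
In particular $\E\|\bm Y\|^2$ stays bounded. We may then insert (\ref{ray}) on both sides of (\ref{basic}):
\begin{equation}
\Phi(\tau_2,\rho)-\Phi(\tau_1,\rho)\leq2V(\rho)\int_{\tau_1}^{\tau_2}\!d\tau\,[Y_u(\tau)-\rho]+o(1).
\label{fine}
\end{equation}
Both sides are equicontinuous in $\rho$, so the error is uniform on compact sets where $V>0$.

We let $\rho$ depend on time by means of a smoothing argument, of the kind used for integral solutions of monotone evolution equations \cite{Ben}. Let $\tilde\Phi$ and $\tilde Y_u$ be the averages of $\Phi$ and $Y_u$ over the window $[\tau,\tau+\eta]$, for fixed $\eta>0$. From (\ref{fine}) and from the definition of $\Phi$,
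\[
\partial_\tau\tilde\Phi\leq2V(\rho)(\tilde Y_u-\rho)+o(1),\qquad
\partial_\rho\tilde\Phi=-2(\tilde Y_u-\rho).
\]
Let $\rho_1(\tau)$ solve $\dot\rho_1=V(\rho_1)$ from a small initial value $\rho_0>0$. The two terms cancel in the total derivative of $\tilde\Phi(\tau,\rho_1(\tau))$, which is therefore at most $o(1)$. Since $\bm Y(0)=\bm0$, Eq.~(\ref{crude}) bounds the initial value by $[\rho_0+\eta V(\rho_0)]^2+o(1)$. A second use of (\ref{crude}) takes us from the window average to the end of the window:
\[
\Phi^{1/2}(\tau+\eta,\rho_1(\tau))\leq\rho_0+2\eta V(\rho_0)+o(1).
\]
We send $\eta\to0$ and then $\rho_0\to0$, and conclude that
\begin{equation}
\E\|\bm Y(\tau)-\rho(\tau)\bm u\|^2\to0,
\label{conv}
\end{equation}
uniformly on compact subsets of $\tau>0$. This proves (i) when $t/t_0$ is bounded.

\subsection{Saturation for $\alpha<\alpha_c$}

Suppose now that $t/t_0\to\infty$. This requires $\eps<0$, because $R_0(t)\geq\eps t$. Then $V$ is strictly decreasing with $V(1)=0$, so $\ell\simeq R_*$, $t_0\simeq t_*$ and $\rho(\tau)\to1$ for $\tau\to\infty$.

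Take the reference state with $h=1$ and $\gamma\ll1/t$. By (\ref{ray}) it equals $\ell\bm u$ up to $o(\ell)$. By (\ref{conv}), the scaled distance between this state and $\bm y(\lfloor\tau t_0\rfloor)$ is as small as we wish for large fixed $\tau$. By (\ref{basic}), this distance grows by at most $C(\gamma t+\sqrt{\delta t}/\ell)=o(1)$ up to time $t$. This completes the proof of (i).

For (ii) we take a small $K\neq0$ in (\ref{MK}), and call $\rho_K$ the root of $V(\rho)+K=0$. We choose $\gamma$ so small that its term in (\ref{basic}) is negligible up to time $t$. This is possible because $\|\bm y(t')\|\leq Ct/\sqrt\alpha$ for $t'\leq t$. We apply (\ref{basic}) with $t_1=0$ and $t_2=t$, drop the non-negative final distance, and divide by $2t\ell^2/t_0$. With (\ref{Zrho}) this gives
\[
K\Big[\frac1{\beta\ell t}\sum_{t'<t}\E\chi(t')-\rho_K\Big]\leq
\frac{\rho_K^2t_0}{2t}+\frac{C\delta t_0}{\ell^2}+o(1)=o(1).
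\]
Positive $K$ gives an upper bound and negative $K$ a lower bound. Since $\rho_K\to1$ for $K\to0$, part (ii) follows. \hfill$\square$

\section{Critical Exponents and Scaling Functions}

In all three cases $v(r)\propto r^{-\nu}$ for large $r$, with $\nu=2$ in case A and $\nu=\frac32$ in case C. Integration of (\ref{ODE}) gives the following laws, in the ranges listed below. The last column refers to the time average of $\chi$ for $t\gg t_*$ and $\alpha<\alpha_c$.
\[
\begin{array}{c|c|c|c|c}
\text{case}&R(t)\text{ at }\alpha_c&H(t)\text{ at }\alpha_c&\text{relaxation time }t_*&1/\chi\\ \hline
\rm A&t^{1/3}&t^{-4/3}&|\alpha-\alpha_c|^{-3/2}&(\alpha_c-\alpha)^{1/2}\\
\rm B&t^{1/(1+\nu)}&t^{-2\nu/(1+\nu)}&|\alpha-\alpha_c|^{-1-1/\nu}&(\alpha_c-\alpha)^{1/\nu}\\
\rm C&t^{2/5}&t^{-6/5}&|\alpha-\alpha_c|^{-5/3}&(\alpha_c-\alpha)^{2/3}
\end{array}
\]
For $\eps>0$ and $t\gg t_*$ we get $H\simeq\eps^2/2=(1+c)/[2(1+k)^2]$, which is the persistent part of the volatility matrix found in \cite{CHS}. The ergodic solution is thus the late-time limit of one branch of (\ref{ODE}).

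\emph{Case A.} At $\alpha_c$ one has
\begin{equation}
R(t)\simeq(3BS^2t)^{1/3}\qquad\text{for }S\ll t\ll S^4.
\end{equation}
For $S^{-2}\ll|\eps|\ll1$ the theorem covers the whole crossover. With $R_*=S\sqrt{B/|\eps|}$ and $\rho=R/R_*$, it is described by
\begin{equation}
\frac t{t_*}=\rho-\arctan\rho\quad(\alpha>\alpha_c),\qquad
\frac t{t_*}={\rm artanh}\,\rho-\rho\quad(\alpha<\alpha_c).
\end{equation}
These scaling functions depend neither on the noise statistics nor on the initial conditions.

A simple example is a large initial bias $|q_i(0)|=q_0$ without additive noise. Then $S=q_0$, $I_1=0$ and $I_2=(1-\phi)/\kappa_0=\alpha_c/\kappa_0$, so to leading order
\begin{equation}
\frac{dR_0}{dt}=\frac{\sqrt{1+c}}{2\alpha_c}\Big[\alpha-\alpha_c+\frac{q_0^2}{R_0^2}\Big],\qquad
R_*=\frac{q_0}{\sqrt{|\alpha-\alpha_c|}}.
\end{equation}
This holds for the deterministic game, and for every fixed distribution of multiplicative noise with $\overline\lambda>0$. It shows explicitly how the initial state is forgotten above $\alpha_c$ and remembered below it.

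\emph{Case B.} At $\alpha_c$ one has
\begin{equation}
R(t)\simeq[(1+\nu)BS^\nu t]^{1/(1+\nu)}\qquad\text{for }t\gg S,\quad t^{\nu-1}\ll S^{2\nu}.
\end{equation}
The crossover is covered when $S|\eps|^{1-1/\nu}\gg1$. For $\nu<1$ these conditions hold automatically at fixed $S$, as $t\to\infty$ or $\alpha\to\alpha_c$. The exponents then describe the strict asymptotics of one fixed population. They vary continuously with $\nu$, although $\alpha_c\approx0.3374$ does not.

\emph{Case C.} The natural units are $\lambda_0^{-4}$ for $R$, $\lambda_0^{-8}$ for $t$, and $\lambda_0^4$ for $\eps\simeq(\alpha-\alpha_c)/(2\alpha_c)$. In these units the critical solution of (\ref{ODE}) starts as $R_0^2\simeq t/2$, by (\ref{Jlim}). It crosses over to
\begin{equation}
R(t)\simeq\Big[\frac{5J_\infty t}{8\sqrt\pi\,\alpha_c}\Big]^{2/5}\qquad
\text{for }t\gg\lambda_0^{-8},\quad t\log^5t\ll\lambda_0^{-13}.
\end{equation}
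The last two entries in the table apply for $\lambda_0^7\log^3t\ll|\eps|\ll\lambda_0^4$.

\section{Discussion}

We have carried the solution of the noisy batch MG up to and across its transition. In the critical region the $N$-agent process reduces to the single equation (\ref{ODE}). Its constant term is the ergodic solution of \cite{CHS}, continued through $\alpha_c$. Its second term does not affect persistent order parameters above $\alpha_c$, but it determines the critical behaviour.

The three classes have different origins. In case A each fickle agent must shift its score by an amount of order $S$ in order to play the required mixture of strategies, and the exponent reflects the finite variance of these shifts. In case B the rare agents with noise strengths of order $R$ dominate. In case C frozen agents keep injecting noise, so $\bm y$ fluctuates about the ray by an amount of order $R^{1/2}$. The drift then comes from the fraction of order $R^{-1/2}$ of agents who lie on the border between frozen and fickle.

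The limits of the proof are set by the error term in (\ref{basic}). Only in case B with $\nu<1$ is this term negligible for $t\to\infty$ at $\alpha_c$ with fixed noise. In case A with fixed $S$, the choice $\gamma=1/t$ in (\ref{basic}) gives only $R=O(t^{1/2})$. We expect the exponents $\frac13$ and $\frac25$ to persist at all late times, for purely additive noise of finite variance and for multiplicative noise respectively, but we have not proved this. The deterministic game with an unbiased start is not covered, and we have not calculated the single-time volatility. These problems require control of the short-time fluctuations of the fickle agents.

\appendix

\section{Cavity Derivation of the Static Equations}
\label{app:cavity}

We follow the cavity method for log-concave measures \cite{ST,Tal,BCPS}. We give the argument because our agents are inhomogeneous and our disorder is not Gaussian. All parameters are fixed, and $N\to\infty$.

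\emph{Gaussian field.} Given $X$, the $b^\mu$ are independent. Each is $\sqrt{2/N}$ times a sum of about $N/2$ independent signs. Quantile coupling gives a standard Gaussian vector, independent of $X$, whose distance from $\bm b$ in the norm $\|\cdot\|$ tends to zero. We use this vector in $U$ and keep the name $\bm b$. The resulting changes in (\ref{basic}) vanish for $N\to\infty$ at fixed times.

\emph{Concentration.} Strong convexity gives the Poincar\'e inequality ${\rm Var}(\Psi)\leq(\Theta/\gamma)\bra|\nabla\Psi|^2\ket$ for any function $\Psi(\bm y)$ \cite{BL}. In particular $\chi\leq1/\gamma$. The identity $\bra\nabla U\ket=\bm0$ bounds $r$. For independent samples $\bm y^1,\ldots,\bm y^n$, the Poincar\'e inequality then gives $(\bm y^l,\bm y^{l'})=r^2+\Delta\delta_{ll'}+o(1)$.

Marginals inherit strong convexity \cite{BL}, so the marginal potential of a coordinate $y^\mu$ has second derivative at least $\gamma$. Its slope at zero is $hb^\mu+\sum_iX_i^\mu\bra f_i'\ket_{y^\mu=0}$. The averages in this sum are bounded and do not depend on column $\mu$ of $X$, so the slope has bounded moments. Hence the disorder average of $\bra(y^\mu)^4\ket$ is bounded uniformly in $N$.

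\emph{Three identities.} Write $x_i=\bm X_i\cdot\bm y$. Integration by parts gives $\bra\bm y\ket\cdot\bra\nabla U\ket=0$ and $\bra(\bm y-\bra\bm y\ket)\cdot\nabla U\ket=p\Theta$, that is,
\begin{equation}
h(\bm b,\bra\bm y\ket)+\frac1p\sum_i\bra x_i\ket\bra f_i'\ket+\gamma r^2=0,\qquad
\frac1p\sum_i{\rm Cov}(x_i,f_i')+\gamma\Delta=\Theta.
\label{virial}
\end{equation}
The sum in the second identity is at most a constant times $\sqrt\Delta$, so $\Delta$ is bounded away from zero.

The matrix ${\cal M}=\partial\bra\bm y\ket/\partial\bm b=-(h/\Theta){\rm Cov}(\bm y)$ has norm at most $h/\gamma$. By two Gaussian integrations by parts, the mean square of $\bm b\cdot\bra\bm y\ket-{\rm Tr}\,{\cal M}$ equals the mean of $|\bra\bm y\ket|^2+{\rm Tr}\,{\cal M}^2$, which is $O(p)$. Therefore $(\bm b,\bra\bm y\ket)+h\chi\to0$. This is the third equation of (\ref{RS}).

\emph{Removal of two agents.} Deleting $f_i$ and $f_j$ changes $\nabla U$ by a vector of Euclidean length $O(1)$. By strong convexity, two Langevin processes with the same noise, one for each potential, settle within Euclidean distance $O(1)$ of each other. So $r$ and $\Delta$ change by $O(N^{-1/2})$.

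The rows $\bm X_i,\bm X_j$ are independent of the reduced system. Given any finite number of its samples $\bm y^l$, the fourth-moment bound lets us apply the central limit theorem to the variables $\bm X_i\cdot\bm y^l$ and $\bm X_j\cdot\bm y^l$. They form two independent Gaussian families, each with covariance $\alpha(r^2+\Delta\delta_{ll'})$. Thus in the reduced system $x_i$ and $x_j$ become independent Gaussians of variance $\alpha\Delta=\Theta L$. Their means are $\sqrt\alpha\,rz_i$ and $\sqrt\alpha\,rz_j$, with independent standard Gaussians $z_i,z_j$.

We now restore the factor $e^{-(f_i+f_j)/\Theta}$. This is allowed in the limit, because the $f$ are Lipschitz and the fields have sub-Gaussian tails. The result is (\ref{single}). Different agents are asymptotically pairwise independent given $(r,\Delta)$, so averages over agents converge to the averages $\av{\ldots}$. For the weight (\ref{single}) one has $\bra x\ket=a-Lm$ and ${\rm Cov}(x,f')=\Theta L\,\partial m/\partial a$. Also $\av{am}=\alpha r^2\av{\partial m/\partial a}$. The second identity in (\ref{virial}) becomes the first equation of (\ref{RS}). The first identity becomes
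\[
-h^2\chi+r^2\av{\partial m/\partial a}-\chi\av{m^2}+\gamma r^2=0,
\]
which then gives the second equation of (\ref{RS}).

\section{Coupling to a Langevin Process for Multiplicative Noise}
\label{app:coupling}

We prove (\ref{basic}) in case C, where $\alpha$ is of order $\lambda_0^2$, under conditions (\ref{cond}).

Let $\hat s_i=\sgn\,q_i$, with ties decided at random. An equivalent description of the noise is that agent $i$ plays $\hat s_i$ with probability $\lambda_i$, and otherwise plays a fair coin $e_i$. If $n_i\in\{0,1\}$ records this choice, then
\begin{equation}
s_i=\lambda_i\hat s_i+(1-\lambda_i)e_i+j_i,\qquad j_i=(n_i-\lambda_i)(\hat s_i-e_i).
\end{equation}
Given all the coins $e_i$ and the past of the game, the $j_i$ are independent, with zero mean and variance at most $4\lambda_i$.

By the Koml\'os--Major--Tusn\'ady theorem \cite{KMT}, a simple random walk and a Brownian motion can be coupled so that their largest distance up to time $t$ is $O(\log t)$ in root mean square. We couple the partial sums of each $e_i$ in this way to a Brownian motion $W_i$, independently for different agents. Let $\Lambda={\rm diag}(\lambda_i)$.

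Define $\hat{\bm y}(t')$ in continuous time by $\hat{\bm y}(0)=\bm0$ and
\[
d\hat{\bm y}=-[\bm b+X^T\Lambda\hat{\bm s}(\lfloor t'\rfloor)]\,dt'-X^T(1-\Lambda)\,d\bm W,
\]
with an additional jump $-X^T\bm j$ at the end of each round. The drift has bounded norm, because $\overline{\lambda^2}/\alpha$ is bounded. The coupling errors of different agents are independent and centred. Hence $\bm d(t')=\hat{\bm y}(t')-\bm y(\lfloor t'\rfloor)$ obeys $\E\|\bm d\|^2\leq C\log^2t$.

Our choice of $\Theta$ makes the matrix $\Gamma=2\Theta-X^T(1-\Lambda)^2X$ positive for large $N$, with $p^{-1}{\rm Tr}\,\Gamma=O(\lambda_0)$. With a further independent Brownian motion $\bm W'$, let
\[
d\bm Z=-\nabla U(\bm Z)\,dt'-X^T(1-\Lambda)\,d\bm W-\Gamma^{1/2}d\bm W'.
\]
This equation has a unique strong solution, since $U$ is convex \cite{Cepa}. Its total noise is isotropic, with variance $2\Theta$ per unit time. We draw $\bm Z(0)$ independently with weight $e^{-U/\Theta}$, so that $\bm Z$ is stationary.

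The term with $d\bm W$ cancels in $\hat{\bm y}-\bm Z$. We may therefore condition on the entire paths of the $e_i$ and $W_i$, and apply It\^o's formula to $\|\hat{\bm y}-\bm Z\|^2$. The jumps and $\bm W'$ together contribute $O(\lambda_0)$ per round. The linear forces give the first term on the right of (\ref{basic}). With $x_i=\bm X_i\cdot\bm Z$ and $d_i=\bm X_i\cdot\bm d$, the remaining contribution per unit time is
\[
-\frac2p\sum_i\lambda_i\,\E\big[(q_i+d_i-x_i)(\hat s_i-\sgn\,x_i)\big]
\leq\frac4p\sum_i\lambda_i\,\E(|d_i|-|x_i|)_+ .
\]
To bound it we use
\[
(|d_i|-|x_i|)_+\leq1_{|x_i|\leq\log t}\,\log t+\frac{d_i^2}{\log t},\qquad
\frac1p\sum_i\E d_i^2\leq C\log^2t.
\]
The terms with $d_i^2$ contribute $O(\lambda_0\log t)$.

For the other terms we use (\ref{single}), in the variables $w$, $u$ and $g$ of Eq.~(\ref{wg}). By (\ref{cond}), $|x_i|\leq\log t$ implies $|w|\leq C$. For $u>g$ the variable $w$ is stochastically larger than a unit Gaussian of mean $u-g$, because the ratio of their densities is non-decreasing. The case $u<-g$ is symmetric, and the density of $u$ is at most $\sqrt\Delta/r$. The expected fraction of agents with $|x_i|\leq\log t$ is thus at most
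\[
C\,\overline{(1+g)}\,\frac{\sqrt\Delta}r=C\Big[\frac{\sqrt\Delta}r+\kappa\overline\lambda\Big]=O(\lambda_0^2).
\]
Since $N/p=O(\lambda_0^{-2})$, these agents also contribute $O(\lambda_0\log t)$. This proves (\ref{basic}) with $\delta=\lambda_0\log t$.

\end{document}
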